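\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[cm,headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\setsep{;\allowbreak\ }
\newcommand\abs[1]{\mathopen|#1\mathclose|}
\newcommand\norm[1]{\mathopen\|#1\mathclose\|}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\Cb{C^\infty_{\mathrm b}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

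\begin{document}
\title{On the extension of smooth functions from convex bodies in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By classical results of H.~Whitney, a function that is smooth up to the boundary of a convex body in $\R^n$ extends smoothly to $\R^n$.
Infinite-dimensional analogues were recently found for $C^1$ and $C^{1,\omega}$-smooth functions.
We show that the higher-order theorem is false.
In every separable infinite-dimensional Banach space of non-trivial type, the typical convex body carries a function with bounded derivatives of all orders that has no $C^3$ or $C^{2,\al}$-smooth extension near any boundary point.
In $\ell_2$ we find the exact threshold: on the Hölder scale, convex bodies with boundary of smoothness $r$ always admit extensions of smoothness $s$ if and only if $s\le\max\{r,2\}$.
\end{abstract}
\maketitle

\section{Introduction}

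Let $K\subset\R^n$ be a convex body and let $f$ be a function on $K$ whose derivatives up to order $k\in\N\cup\{\infty\}$ are continuous up to the boundary.
Then $f$ extends to a $C^k$-smooth function on $\R^n$.
This goes back to Hassler Whitney \cite{Wh1}, \cite{Wh2}.
If the boundary is itself $C^k$-smooth, the extension can be obtained by reflection (\cite{He}, \cite{Se}).
The point of Whitney's theorem, and of the extension operator of Elias Stein \cite[Chapter~VI]{St}, is that no smoothness of the boundary is needed.
For a vector-valued version see \cite[Corollary~1.6]{G}.

In infinite dimension two kinds of positive results are known.
The reflection method works for all orders of smoothness on special domains, such as half-spaces and balls of smooth norms (\cite{Ha}, see also \cite{R}).
For general convex bodies there are first-order theorems:
the $C^1$ case is treated in \cite{JZ}, and real $C^{1,\omega}$-smooth functions on convex, or even quasiconvex, open subsets of Hilbert spaces and some other super-reflexive spaces are extended in \cite{JKZ}.

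In the negative direction, John Campbell Wells \cite{We} found a closed subset of $\ell_2$ on which the $C^3$ Whitney theorem for jets fails.
Michal Johanis \cite{J} obtained such examples in every infinite-dimensional Banach space, and also for functions with uniformly continuous second derivative.
Their sets consist of two pieces that are disjoint or meet at a single point, and the function is given by a different polynomial on each piece.
This is impossible on a convex body, where the values are tied together by Taylor's formula along segments.
So these results leave open whether Whitney's theorem for convex bodies holds beyond the first order, even in $\ell_2$ and even for $C^\infty$-smooth functions.

We answer this question in the negative.
In every separable infinite-dimensional space of non-trivial type, the typical convex body carries a function with bounded derivatives of all orders that has no $C^{2,\al}$-smooth extension across any point of the boundary (Theorem~\ref{t:typical}).
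The derivatives of this function form a Whitney jet of infinite order on the closure of the body.
In $\R^n$ the same construction shows that the extension constants for convex bodies of bounded eccentricity grow like a power of $n$ or faster (Corollary~\ref{c:finite}).

We then determine how much a smooth boundary helps.
In $\ell_2$, beyond order two, it gives exactly what reflection gives (Theorem~\ref{t:smooth}, Corollary~\ref{c:threshold}).
For example, for each $k\ge2$ the ball of some equivalent $C^k$-smooth norm carries a function with bounded derivatives of all orders that nowhere has a $C^{k+1}$-smooth extension.

Our results are collected below.
Here $\Lip^s$ is the bounded version of the class $C^{k,\al}$, where $s=k+\al$ and $\al\in(0,1]$, and the mappings go from a convex body in $X$ into a Banach space $Y$.
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c||c|c|c|c|}
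\hline
body & \multicolumn{2}{c|}{arbitrary} & \multicolumn{2}{c|}{of class $\Lip^r$, $r\ge2$}\\
\hline
order & $s\le2$ & $s>2$ & $s\le r$ & $s>r$\\
\hline
$\Lip^s$ extension & always, linear & fails & always, linear & fails\\
\hline
$X$ & $2$-smooth & separable, sufficiently euclidean & any & $\ell_2$\\
\hline
$Y$ & any & $\R$ & any & $\R$\\
\hline
reference & Th.~\ref{t:positive} & Th.~\ref{t:typical} & Th.~\ref{t:positive} & Th.~\ref{t:smooth}\\
\hline
\end{tabular}
\end{center}

The first column shows that convexity does make a difference up to order two.
Indeed, for general closed subsets of $\ell_2$ the $C^{1,1}$ Whitney theorem fails already for mappings into $\ell_2$ (\cite{J}).

\section{Notation and preliminary facts}

All spaces are real.
We write $U(x,\rho)$ and $B(x,\rho)$ for open and closed balls and $S_X$ for the unit sphere of $X$.
A \emph{convex body} is a non-empty bounded open convex set.
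For a convex body $K$ and $t>0$ we put $K_t=K+U(0,t)$.
Derivatives are in the Fréchet sense.
Throughout, $\theta\colon\R\to[0,1]$ is a fixed $C^\infty$-smooth function with $\theta=1$ on $(-\infty,\frac14]$ and $\theta=0$ on $[\frac12,+\infty)$.

Let $X$, $Y$ be Banach spaces, $U\subset X$ open, and $s=k+\al$ with $k\in\N_0$ and $\al\in(0,1]$.
The space $\Lip^s(U;Y)$ consists of all $C^k$-smooth $f\colon U\to Y$ with
\[
\norm f_{s,U}=\max\Bigl\{\sup_U\norm f,\ \sup_U\norm{Df},\dotsc,\ \sup_U\norm{D^kf},\ [D^kf]_\al\Bigr\}<+\infty,
\]
where $[\,\cdot\,]_\al$ is the $\al$-Hölder constant on $U$.
Thus $\Lip^2$ is the bounded version of $C^{1,1}$.
The Fréchet space of $C^\infty$-smooth mappings all of whose derivatives, including that of order $0$, are bounded is denoted by $\Cb(U;Y)$.
We omit $Y$ if $Y=\R$.
The following standard estimates come from the mean value theorem and the Leibniz and chain rules.

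\begin{fact}\label{f:calculus}
Let $U$, $V$ be open convex subsets of Banach spaces and let $s=k+\al$ be as above.
\begin{itemize}
\item[(a)] If $0<s'\le s$, then $\norm f_{s',U}\le2\norm f_{s,U}$. If $m\in\N$ and $f$ is $C^\infty$-smooth, then $\norm f_{m,U}=\max_{j\le m}\sup_U\norm{D^jf}$.
\item[(b)] If $\chi$ is real-valued, then $\norm{\chi f}_{s,U}\le C(s)\norm\chi_{s,U}\norm f_{s,U}$.
\item[(c)] Let $s>1$ and let $\ga\colon U\to V$ satisfy $\norm{D^j\ga}\le A$ for $1\le j\le k$ and $[D^k\ga]_\al\le A$. Then $\norm{f\circ\ga}_{s,U}\le C(s,A)\norm f_{s,V}$.
\item[(d)] If $W$ is any open set and $\norm f_{s,U(x,\rho)}\le A$ for every $x\in W$, then $\norm f_{s,W}\le\max\{1,2\rho^{-\al}\}A$.
\end{itemize}
The constants do not depend on the spaces.
\end{fact}

\begin{definition}
Let $r\ge1$.
A convex body is \emph{of class $\Lip^r$} if, after one of its points is translated to the origin, its Minkowski functional belongs to $\Lip^r(\Omega)$, where $\Omega=\{x\setsep\frac12<\norm x<2\}$.

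A function $f$ on a convex body $K$ has a \emph{$\Lip^s$ extension at $x\in\partial K$} if there are an open ball $V\ni x$ and $g\in\Lip^s(V)$ such that $g=f$ on $K\cap V$.
\end{definition}

By homogeneity $\Omega$ may be replaced by any other shell.
Every convex body is of class $\Lip^1$.
A $C^k$-smooth function belongs to $\Lip^k$ on a small ball around each point, so excluding $\Lip^k$ extensions also excludes $C^k$-smooth ones.

We equip the set $\mathcal K(X)$ of convex bodies in $X$ with the Hausdorff metric.
By the separation theorem, if $B(x,\rho)\subset K$, then $x$ is an interior point of every closed convex set at distance less than $\rho$ from $K$.
So by taking closures we may regard $\mathcal K(X)$ as an open subset of the complete metric space of non-empty bounded closed convex sets.
In particular it is a Baire space.
\emph{Typical} means outside a set of the first category.

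We measure the failure of extension by the following quantity.

\begin{definition}\label{d:e}
Let $K$ be a convex body, $V$ an open ball, $m\in\N$, and $s>0$.
Let $e_{m,s}(K,V)\in[0,+\infty]$ be the supremum of $\nu(f)=\int f\,\mathrm d\nu$ over all pairs $(f,\nu)$ such that
\begin{itemize}
\item $f\in\Cb(K_t)$ and $\norm f_{m,K_t}\le1$ for some $t>0$,
\item $\nu$ is a signed measure with finite support in $K\cap V$, and $\abs{\nu(g)}\le\norm g_{s,V}$ for all $g\in\Lip^s(V)$.
\end{itemize}
\end{definition}

A pair that is admissible for $K$ is admissible for all convex bodies sufficiently close to $K$.
Hence $K\mapsto e_{m,s}(K,V)$ is lower semi-continuous.

\begin{lemma}\label{l:baire}
Let $X$ be a separable Banach space, $\mathcal V$ a countable base of its topology consisting of open balls, $K\in\mathcal K(X)$, and $r>0$.
Suppose that $e_{m,r+1/l}(K,V)=+\infty$ for all $m,l\in\N$ and all $V\in\mathcal V$ that meet $\partial K$.
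Then the typical $f\in\Cb(K)$ has no $\Lip^s$ extension at any point of $\partial K$ for any $s>r$.
\end{lemma}
\begin{proof}
For $V\in\mathcal V$ meeting $\partial K$ and $l,n\in\N$ let $\mathcal E(V,l,n)$ be the set of all $f\in\Cb(K)$ that agree on $K\cap V$ with some $g$ satisfying $\norm g_{r+1/l,V}\le n$.
By Fact~\ref{f:calculus}(a) these countably many sets cover all the functions to be excluded.
Each of them is convex and symmetric.
So if its closure has an interior point, then this closure contains $\{f\setsep\norm f_{m,K}\le c\}$ for some $m\in\N$ and $c>0$.
Every measure $\nu$ as in Definition~\ref{d:e} with $s=r+\frac1l$ satisfies $\abs{\nu(f)}\le n$ on $\mathcal E(V,l,n)$, and hence on its closure.
This gives $e_{m,r+1/l}(K,V)\le n/c$, a contradiction.
Thus all the sets $\mathcal E(V,l,n)$ are nowhere dense.
\end{proof}

\section{Positive results}

A Banach space is \emph{$2$-smooth} if there is $C_X$ such that $\norm{x+h}^2+\norm{x-h}^2\le2\norm x^2+C_X\norm h^2$ for all $x,h\in X$.
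Examples are Hilbert spaces and $L_p(\mu)$ for $2\le p<\infty$.
The method of this section is classical: we glue reflections in the manner of \cite{He} by cut-off functions, which play the role of the regularised distance in \cite{St}.

\begin{lemma}\label{l:operator}
Let $X$, $Y$ be Banach spaces, $s>0$, and let $K$ be a convex body with $U(0,1)\subset K\subset U(0,b)$.
Suppose that there is $L\ge1$ such that for each $t\in(0,1]$ there is $\chi_t\colon X\to\R$ with $\chi_t=1$ on $K_t$, $\chi_t=0$ outside $K_{Lt}$, and $\norm{\chi_t(t\,\cdot)}_{s,X}\le L$.
Then there is a linear extension operator $\Lip^s(K;Y)\to\Lip^s(X;Y)$ whose norm is bounded in terms of $s$, $b$, and $L$.
\end{lemma}
\begin{proof}
Write $s=k+\al$ and let $\norm f_{s,K}\le1$.
The letter $C$ denotes constants depending only on $s$, $b$, $L$.
The numbers $c_l=(-1)^{l+1}\binom{k+1}l$ satisfy $\sum_{l=1}^{k+1}c_lP(l)=P(0)$ for every polynomial $P$ of degree at most $k$.
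For $j\in\N_0$ put $t_j=(4L)^{-j}$ and
\[
g_j(x)=\sum_{l=1}^{k+1}c_lf(e^{-lt_j}x),\qquad x\in K_{t_j}.
\]
This makes sense because $K_t\subset(1+t)K\subset e^tK$.
Clearly $\norm{g_j}_{s,K_{t_j}}\le C$, and $g_j\to f$ pointwise on $K$.

Let $j\ge1$, $0\le i\le k$, and $x\in K_{t_j}$.
The mapping $\Gamma(\tau)=e^{-i\tau}D^if(e^{-\tau}x)$, $\tau\ge t_j$, satisfies $[\Gamma^{(k-i)}]_\al\le C$, and
\[
D^ig_j(x)-D^ig_{j-1}(x)=\sum_{l=1}^{k+1}c_l\bigl(\Gamma(lt_j)-\Gamma(lt_{j-1})\bigr).
\]
The right-hand side vanishes if $\Gamma$ is replaced by its Taylor polynomial of order $k-i$ at $t_j$.
Therefore $\norm{D^i(g_j-g_{j-1})}\le Ct_j^{s-i}$ on $K_{t_j}$.
With $g_{-1}=0$ this holds for $j=0$ as well.

Put $h_j=\chi_{2t_{j+1}}\cdot(g_j-g_{j-1})$ on $K_{t_j}$ and $h_j=0$ elsewhere.
Then $h_j$ vanishes outside $K_{t_j/2}$.
Applying Fact~\ref{f:calculus}(b), (d) to $h_j(t_j\,\cdot)$ we get
\[
\sup_X\norm{D^ih_j}\le Ct_j^{s-i}\quad(0\le i\le k),\qquad[D^kh_j]_\al\le C.
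\]
So $F=\sum_{j=0}^\infty h_j$ is $C^k$-smooth and its derivatives up to order $k$ are bounded by $C$.
It depends linearly on $f$.
On $K$ the partial sums equal $g_j$, and so $F=f$ there.

It remains to estimate $\norm{D^kF(x)-D^kF(y)}$ for $0<\norm{x-y}<t_1$.
Choose $n\ge0$ with $t_{n+2}\le\norm{x-y}<t_{n+1}$.
The terms with $j>n$ contribute at most $Ct_{n+1}^\al\le C\norm{x-y}^\al$.
Let $l\le n$ be the largest index such that $K_{t_l}$ contains $x$ or $y$; if there is none, then all the remaining terms vanish near $x$ and $y$.
Both points lie in $K_{2t_l}$, where $\sum_{j<l}h_j=g_{l-1}$, and the terms with $l<j\le n$ vanish near them.
Hence $\sum_{j\le n}h_j=g_{l-1}+h_l$ near $x$ and $y$, and this also contributes at most $C\norm{x-y}^\al$.
\end{proof}

\begin{theorem}\label{t:positive}
Let $X$, $Y$ be Banach spaces, $K\subset X$ a convex body, and $s>0$.
Suppose that either $X$ is $2$-smooth and $s\le2$, or $K$ is of class $\Lip^r$ and $s\le r$.
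Then there is a bounded linear extension operator $\Lip^s(K;Y)\to\Lip^s(X;Y)$.
\end{theorem}
\begin{proof}
We may assume that $U(0,1)\subset K\subset U(0,b)$.
We produce the functions required in Lemma~\ref{l:operator}.

Let $X$ be $2$-smooth, let $M\subset X$ be non-empty and convex, and put $g=\dist(\cdot,M)^2$.
Then $g$ is convex and continuous, and $g(x+h)+g(x-h)-2g(x)\le C_X\norm h^2$.
So each subgradient $\phi_x$ at $x$ satisfies $0\le g(x+h)-g(x)-\phi_x(h)\le C_X\norm h^2$, and thus $\phi_x=Dg(x)$.
Comparing these inequalities at $x$ and $y$ for $\norm h=\norm{x-y}$ shows that $Dg$ is $4C_X$-Lipschitz.
Also $\norm{Dg}\le2\sqrt g$.
Hence $\norm{\theta(g/4)}_{2,X}$ is bounded independently of $M$.
Taking $M=K/t$ we see that $\chi_t=\theta\bigl(\dist(\cdot,K)^2/(4t^2)\bigr)$ works.

Now let $K$ be of class $\Lip^r$ and let $p$ be its Minkowski functional, which is $1$-Lipschitz.
Put $\chi_t=\theta\bigl((p-1)/(4t)\bigr)$.
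Then $\chi_t=1$ on $K_t$ and $\chi_t=0$ outside $(1+2t)K\subset K_{2bt}$.
Further, $\chi_t(tx)=\theta\bigl((p(x)-1/t)/4\bigr)$, which equals $1$ on $U(0,2)$.
For $r=1$ we are done.
For $r=k+\al>1$ the derivatives $Dp,\dotsc,D^kp$ are homogeneous of non-positive degree.
So outside $B(0,1)$ they are bounded and $D^kp$ is $\al$-Hölder, and Fact~\ref{f:calculus}(c), (d) bounds $\norm{\chi_t(t\,\cdot)}_{r,X}$ independently of $t$.
\end{proof}

\section{General convex bodies}

We begin with two finite sets that are separated by a function of bounded $\Lip^r$ norm, but on which every smoother function has almost the same average.
For $r=2$ the existence of sets that are hard to separate is due to Wells \cite{We}, who used symmetrisation; see also \cite{NS} and the quantitative version in \cite{J}.
To reach all orders we use instead Lindeberg's replacement of one coordinate at a time \cite{L}.

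\begin{lemma}\label{l:parity}
Let $r\ge2$, $N,d\in\N$, and $\de=N^{-1/r}$.
Define $v\colon\ell_2^N\to[0,1]$ by
\[
v(x)=\frac1N\sum_{i=1}^N\sin^2\frac{\pi x_i}{2\de}.
\]
Then $v\in\Cb(\ell_2^N)$ and $\norm v_{r,\ell_2^N}\le C(r)$.
Further, there are finitely supported probability measures $\mu_0$, $\mu_1$ on $Q=[0,d\de]^N$ such that $v=0$ on $\supp\mu_0$, $v=1$ on $\supp\mu_1$, and
\begin{equation}\label{e:parity}
\abs{\mu_1(G)-\mu_0(G)}\le N^{1-s/r}\norm G_{s,W}
\end{equation}
whenever $0<s\le d$, $W\supset Q$ is open, and $G\in\Lip^s(W)$.
\end{lemma}
\begin{proof}
We have $\norm{Dv}\le CN^{-1/2}\de^{-1}\le C$.
For $j\ge2$ the form $D^jv(x)$ is diagonal, so its norm is its largest coefficient in absolute value.
Hence $\norm{D^jv}\le C_jN^{-1}\de^{-j}=C_j\de^{r-j}$.
This proves the first statement for $r=2$.
If $r=k+\al>2$, then we use in addition that
\[
\norm{D^kv(x)-D^kv(y)}\le C(r)\min\{\de^\al,\de^{\al-1}\norm{x-y}\}\le C(r)\norm{x-y}^\al.
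\]

For $i=0,1$ let $\lambda_i$ be the probability measure on $\R$ giving mass $2^{1-d}\binom dl$ to each point $l\de$ with $0\le l\le d$ and $l\equiv i\pmod2$.
Put $\mu_i=\lambda_i^{\otimes N}$.
Then $v=i$ on $\supp\mu_i$.

Write $s=k+\al$, so that $k+1\le d$.
For a function $h$ on $[0,d\de]$ let $\Delta h(t)=h(t+\de)-h(t)$.
Then $\lambda_1(h)-\lambda_0(h)=\pm2^{1-d}\Delta^dh(0)$.
Since $\Delta^{k+1}h(t)=\int_{[0,\de]^k}\Delta h^{(k)}(t+t_1+\dots+t_k)\,\mathrm dt_1\dotsm\mathrm dt_k$, we have $\abs{\Delta^{k+1}h}\le\de^s[h^{(k)}]_\al$.
Each further difference at most doubles this bound, and so
\[
\abs{\lambda_1(h)-\lambda_0(h)}\le\de^s[h^{(k)}]_\al.
\]
Finally,
\[
\mu_1-\mu_0=\sum_{j=1}^N\lambda_1^{\otimes(j-1)}\otimes(\lambda_1-\lambda_0)\otimes\lambda_0^{\otimes(N-j)}.
\]
Applying the one-dimensional estimate in the $j$th variable of the $j$th term gives the bound $N\de^s\norm G_{s,W}$, which is~\eqref{e:parity}.
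\end{proof}

To use these measures on a convex body, we place their supports on a paraboloid and raise a ridge along the set where $v$ is close to $\frac12$.
The second derivative of the ridge is bounded independently of $N$, so the curvature of the paraboloid keeps the body convex.
The ridge cuts a thin layer above the paraboloid into two parts.
A function that lives on one of these parts and depends only on the height above the paraboloid has derivatives bounded independently of $N$.
Any extension of it, however, has to pass under the ridge, and there \eqref{e:parity} applies.

\begin{lemma}\label{l:ridge}
Let $X$ be a Banach space, $K\in\mathcal K(X)$, $V$ an open ball meeting $\partial K$, $s>2$, $\eta>0$, and $L\ge1$.
There are constants $B$ and $A_m$, $m\in\N$, with the following property.
Let $N\in\N$ and let $T\colon\ell_2^{N+2}\to X$, $R\colon X\to\ell_2^{N+2}$ be linear with $R\circ T=\Id$, $\norm T\le1$, and $\norm R\le L$.
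Then there are a convex body $K'\subset K$ at distance less than $\eta$ from $K$, a number $t>0$, a function $f\in\Cb(K'_t)$, and a signed measure $\nu$ with finite support in $K'\cap V$ such that
\[
\norm f_{m,K'_t}\le A_m\ \text{ for all $m\in\N$},\qquad\nu(f)=1,\qquad\abs{\nu(g)}\le BN^{1-s/2}\norm g_{s,V}\ \text{ for all $g\in\Lip^s(V)$.}
\]
\end{lemma}
\begin{proof}
Take $v$, $\mu_0$, $\mu_1$ from Lemma~\ref{l:parity} with $r=2$ and $d=\lceil s\rceil$.
The cube $Q$ lies in $W=U(0,d+1)\subset\ell_2^N$.
Put $w=4v(1-v)$.
Then $0\le w\le1$, and there is an absolute constant $A$ with $\norm{D^2w}\le2A$.
So $A\norm\cdot^2+w$ is convex.

The choices in this paragraph do not depend on $N$, $T$, $R$.
We may assume that $0\in K\subset U(0,b)$.
Pick $x_0\in V\cap\partial K$ and $\phi\in X^*$ with $\phi(x_0)=1$ and $\phi<1$ on $K$.
Choose $\tau\in(0,1)$ with $\tau x_0\in V$ and $(1-\tau^2)b<\eta$.
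Choose $\rho>0$ with $B\bigl(\tau x_0,(d+2)\rho\bigr)\subset K\cap V$, and then $\ve>0$ with
\begin{equation}\label{e:eps}
\ve\bigl(AL^2b^2\rho^{-2}+1\bigr)\le\tau-\tau^2,\qquad\ve b\bigl(1+A(d+1)^2\bigr)\le\rho.
\end{equation}

Take an $N$-dimensional subspace of $\ker(\phi\circ T)$ orthogonal to $Rx_0$ and identify it with $\ell_2^N$.
Restrict $T$ to it and compose $R$ with the orthogonal projection onto it.
In this way we may assume that $T\colon\ell_2^N\to X$ and $R\colon X\to\ell_2^N$ satisfy in addition $\phi\circ T=0$ and $Rx_0=0$.
Define
\[
\psi_0(x)=\phi(x)+\ve A\norm{Rx/\rho}^2,\qquad\psi(x)=\psi_0(x)+\ve w(Rx/\rho),\qquad K'=\{x\in K\setsep\psi(x)<\tau\}.
\]
The function $\psi$ is convex, and $\tau^2K\subset K'\subset K$ by the first inequality in~\eqref{e:eps}.
So $K'$ is a convex body at distance less than $\eta$ from $K$.
As $\psi$ is Lipschitz on bounded sets, there is $t\in(0,1)$ with $\psi<\tau+\frac\ve4$ on $K'_t$.

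Consider the $C^\infty$-smooth functions
\[
\beta(x)=\theta\Bigl(\frac{\tau-\psi_0(x)}\ve\Bigr),\qquad f(x)=\beta(x)\bigl(1-\theta(v(Rx/\rho))\bigr).
\]
We claim that near each $x\in K'_t$ the function $f$ coincides with $0$ or with $\beta$.
If $\tau-\psi_0(x)>\frac\ve2$, then $\beta=0$ near $x$.
Otherwise $\ve w(Rx/\rho)=\psi(x)-\psi_0(x)<\frac34\ve$.
Then $v(Rx/\rho)\notin[\frac14,\frac34]$, so the second factor of $f$ is identically $0$ or identically $1$ near $x$.
This proves the claim.
Now $\psi_0$ is a quadratic polynomial whose derivatives on $U(0,b+1)$ are bounded independently of $N$, $T$, $R$.
The same is therefore true of $\beta$, and Fact~\ref{f:calculus}(a) provides the constants $A_m$.

Finally, define $\ga\colon W\to X$ by
\[
\ga(z)=\Bigl(\tau-\frac\ve4-\ve A\norm z^2\Bigr)x_0+\rho Tz.
\]
Then $\ga(W)\subset K\cap V$ by the second inequality in~\eqref{e:eps}.
Moreover $R\ga(z)/\rho=z$ and $\psi_0(\ga(z))=\tau-\frac\ve4$.
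If $z\in\supp\mu_i$, then $w(z)=0$, so $\ga(z)\in K'$ and $f(\ga(z))=i$.
Let $\nu$ be the image of $\mu_1-\mu_0$ under $\ga$.
Then $\nu(f)=1$.
The derivatives of $\ga$ on $W$ are bounded independently of $N$ and $T$, so the estimate of $\nu(g)$ follows from \eqref{e:parity} and Fact~\ref{f:calculus}(c).
\end{proof}

Recall that $X$ is \emph{sufficiently euclidean} if there is $L\ge1$ such that for every $N\in\N$ there are linear $T\colon\ell_2^N\to X$ and $R\colon X\to\ell_2^N$ with $R\circ T=\Id$, $\norm T\le1$, and $\norm R\le L$.
Every infinite-dimensional space of non-trivial type has this property (\cite{FT} together with \cite{P}).
This covers all infinite-dimensional super-reflexive spaces, and in particular the $2$-smooth ones.

\begin{theorem}\label{t:typical}
Let $X$ be a separable sufficiently euclidean Banach space.
Then for the typical $K\in\mathcal K(X)$ the typical $f\in\Cb(K)$ has no $\Lip^s$ extension at any point of $\partial K$ for any $s>2$.
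In particular, it has no $C^3$-smooth extension to a neighbourhood of any point of $\partial K$.
\end{theorem}
\begin{proof}
Let $\mathcal V$ be a countable base consisting of open balls.
Fix $V\in\mathcal V$ and $m,l,n\in\N$, and put $s=2+\frac1l$.
The set $\mathcal F=\{K\in\mathcal K(X)\setsep e_{m,s}(K,V)\le n\}$ is closed.
If $\partial K$ meets $V$, then for each $\eta>0$ Lemma~\ref{l:ridge} gives bodies $K'$ at distance less than $\eta$ from $K$ with
\[
e_{m,s}(K',V)\ge\frac{N^{s/2-1}}{A_mB},
\]
where $N$ is arbitrarily large.
So $K$ is not an interior point of $\mathcal F$.
Hence $\{K\in\mathcal F\setsep\partial K\cap V\ne\emptyset\}$ lies in the boundary of $\mathcal F$, which is nowhere dense.
Every body outside these countably many sets satisfies the assumption of Lemma~\ref{l:baire} with $r=2$.
\end{proof}

Together with Theorem~\ref{t:positive} this shows that in a separable infinite-dimensional $2$-smooth space the $\Lip^s$ extension theorem for convex bodies holds if and only if $s\le2$.
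The same threshold appears in the finite-dimensional constants.

\begin{corollary}\label{c:finite}
For each $s>2$ there are $c>0$ and $A_m$, $m\in\N$, such that for every $n\ge3$ there are a convex body $K\subset\ell_2^n$ with $U(0,\frac12)\subset K\subset U(0,1)$ and a function $f$ with $\norm f_{m,K}\le A_m$ for all $m\in\N$,
every extension $g\in\Lip^s(\ell_2^n)$ of which satisfies $\norm g_{s,\ell_2^n}\ge cn^{s/2-1}$.
For $s\le2$ all convex bodies between these two balls have $\Lip^s$ extension operators with norms bounded independently of $n$.
\end{corollary}
\begin{proof}
Run the proof of Lemma~\ref{l:ridge} for the unit ball of $\ell_2^n$ with $V=U(0,2)$, $N=n-2$, $T=R=\Id$, $\eta=\frac12$, and $\tau=\frac34$.
Here $b=L=\norm\phi=1$, so all the constants depend only on $s$ and $m$.
If $g$ extends $f$, then $1=\nu(g)\le BN^{1-s/2}\norm g_{s,\ell_2^n}$.
The last statement follows from the proof of Theorem~\ref{t:positive}.
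\end{proof}

\section{Bodies with a smooth boundary}

For $r>2$ the cube in Lemma~\ref{l:parity} has diameter of order $N^{1/2-1/r}$, so it does not fit into a fixed ball.
We overcome this by winding the whole of $\ell_2$ onto a sphere by means of Schoenberg's Gaussian embedding \cite{Sc}.
The point is that its image has a tubular neighbourhood with uniform bounds.

\begin{lemma}\label{l:gauss}
There are a separable infinite-dimensional Hilbert space $H$, a mapping $\Phi\in\Cb(\ell_2;H)$ with values in $S_H$, and a $C^\infty$-smooth mapping $P\colon G\to\ell_2$,
where $G=\{z\in H\setsep\dist(z,\Phi(\ell_2))<\frac1{20}\}$, such that $P\circ\Phi=\Id$ and $D^jP$ is bounded for each $j\ge1$.
\end{lemma}
\begin{proof}
Put $\Phi(x)=e^{-\norm x^2/2}\bigl(x^{\otimes n}/\sqrt{n!}\bigr)_{n\ge0}$, an element of the $\ell_2$-sum of the Hilbertian tensor powers of $\ell_2$.
Let $H$ be the closed span of the range.
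The mapping $\Phi$ is real analytic and $\ip{\Phi(x)}{\Phi(y)}=e^{-\norm{x-y}^2/2}$.
Hence for each $a\in\ell_2$ the rule $\Phi(x)\mapsto\Phi(x+a)$ defines a linear isometry of $H$, and so $\norm{D^j\Phi(a)}$ does not depend on $a$.
Thus $\Phi\in\Cb(\ell_2;H)$, and a computation at $a=0$ gives $\norm{D^2\Phi(a)[h,h]}=\sqrt3\norm h^2$.

Put $\kappa(z,x)=\ip z{\Phi(x)}$ and suppose that $\norm{z-\Phi(a)}<\frac1{20}$.
If $\norm{x-a}\ge\frac12$, then $\kappa(z,x)<e^{-1/8}+\frac1{20}<\frac{19}{20}<\kappa(z,a)$.
If $\norm{x-a}\le\frac12$, then
\[
D_x^2\kappa(z,x)[h,h]\le e^{-\norm{x-a}^2/2}\bigl(\ip{x-a}h^2-\norm h^2\bigr)+\tfrac{\sqrt3}{20}\norm h^2\le-\tfrac12\norm h^2.
\]
So $\kappa(z,\cdot)$ is strongly concave on $B(a,\frac12)$ and has a unique point of maximum on $\ell_2$.
We call it $P(z)$.
It is the only critical point in $U(a,\frac12)$, and clearly $P(\Phi(a))=a$.
By the implicit function theorem $P$ is $C^\infty$-smooth and
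\[
DP(z)=-\bigl(D_x^2\kappa\bigr)^{-1}D_zD_x\kappa\quad\text{evaluated at $(z,P(z))$.}
\]
The inverse has norm at most $2$, and every derivative of $\kappa$ is bounded on $G\times\ell_2$.
Differentiating this identity repeatedly, we see by induction that each $D^jP$, $j\ge1$, is bounded.
\end{proof}

\begin{theorem}\label{t:smooth}
Let $r\ge2$ and $\ve\in(0,1]$.
There is a norm $p$ on $\ell_2$ with $\norm\cdot\le p\le(1+\ve)\norm\cdot$ whose open unit ball $K$ is of class $\Lip^r$ and has the following property:
the typical $f\in\Cb(K)$ has no $\Lip^s$ extension at any point of $\partial K$ for any $s>r$.
\end{theorem}
\begin{proof}
We raise infinitely many ridges, each on the smooth surface produced by the previous ones.

Let $H$, $\Phi$, $G$, $P$ be as in Lemma~\ref{l:gauss}.
For $N\in\N$ let $v_N$, $\mu_0^N$, $\mu_1^N$ be given by Lemma~\ref{l:parity} with $d=\lceil r\rceil+1$.
We regard $\ell_2^N$ as a subspace of $\ell_2$, and $v_N$ as a function on $\ell_2$ depending on the first $N$ coordinates.
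Put
\[
u_N(z)=\theta\bigl(800\norm{z-\Phi(P(z))}^2\bigr)\,v_N(P(z))\quad\text{for $z\in G$,}\qquad u_N=0\quad\text{on $H\setminus G$.}
\]
If $u_N(z)\ne0$, then $\dist(z,\Phi(\ell_2))<\frac1{40}$.
So each open ball of radius $\frac1{80}$ either lies in $G$, or $u_N$ vanishes on it.
Hence $u_N\in\Cb(H)$, and $\sup_N\norm{u_N}_{r,H}<+\infty$ by Fact~\ref{f:calculus}.
Also $0\le u_N\le1$, $u_N=0$ outside $U(0,2)$, and $u_N\circ\Phi=v_N$.

Let $\{a_j\}_{j=1}^\infty$ be dense in $S_{\ell_2}$ and let $T_j$ be a linear isometry of $H$ onto $a_j^\perp$.
For integers $N_j$, to be chosen later, define
\[
\tilde u_j(x)=u_{N_j}\Bigl(jT_j^{-1}\Bigl(\frac x{\ip x{a_j}}-a_j\Bigr)\Bigr),\qquad w_j=4\tilde u_j(1-\tilde u_j),
\]
with $\tilde u_j=0$ on $a_j^\perp$.
These functions are even and $0$-homogeneous, and they vanish unless $\ip x{a_j}^2>\frac15\norm x^2$.
Therefore they belong to $\Cb(\Omega)$.
By Fact~\ref{f:calculus} the function $\norm\cdot^2w_j$ has $\Lip^r(\Omega)$ norm at most some $M_j$ that does not depend on $N_j$.
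Put $\ve_0=\ve$ and fix numbers $0<\ve_j\le\min\{\ve_{j-1}/10,2^{-j}/M_j\}$.
Set
\[
q_j(x)=\norm x^2\Bigl(1+\sum_{i=1}^j\ve_iw_i(x)\Bigr),\qquad q=\lim_{j\to\infty}q_j,\qquad K=\{x\setsep q(x)<1\}.
\]

Whatever the $N_j$ are, we have $q\in\Lip^r(\Omega)$ and $\norm\cdot^2\le q_j\le q\le(1+\frac\ve9)\norm\cdot^2$.
Since $r\ge2$, we also have $D^2q_j(x)[h,h]\ge\norm h^2$ for $x\in\Omega$, and by homogeneity for all $x\ne0$.
So $q_j$ is convex on lines missing the origin, and by continuity everywhere.
Thus $q$ is convex, even, and $2$-homogeneous.
It follows that $p=\sqrt q$ is a norm with the required bounds and that $K$ is of class $\Lip^r$.

Now we choose the $N_j$ by induction.
Suppose that $N_1,\dotsc,N_{j-1}$, and hence $q_{j-1}\in\Cb(\Omega)$, are known.
Define
\[
\beta_j(x)=\theta\Bigl(\frac{1-q_{j-1}(x)}{\ve_j}\Bigr),\qquad
\sigma_j(y)=a_j+\frac1jT_j\Phi(y),\qquad
\ga_j(y)=\biggl(\frac{1-\ve_j/4}{q_{j-1}(\sigma_j(y))}\biggr)^{1/2}\sigma_j(y).
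\]
Observe that
\begin{equation}\label{e:layer}
1-q_{j-1}(x)\le\frac{\ve_j}2\quad\text{implies}\quad\norm x^2\ge\frac9{10}\cdot\frac{19}{20}>\frac45.
\end{equation}
In particular $\beta_j\in\Cb(U(0,2))$; put $A_j=\norm{\beta_j}_{j,U(0,2)}$.
Since $1\le\norm{\sigma_j}\le\sqrt2$, we have $\ga_j\in\Cb(\ell_2;\ell_2)$.
So by Fact~\ref{f:calculus}(c) there is $B_j$ such that $\norm{g\circ\ga_j}_{r+1/j,\ell_2}\le B_j\norm g_{r+1/j,V}$ for every open ball $V\supset\ga_j(\ell_2)$ and every $g\in\Lip^{r+1/j}(V)$.
None of these objects depends on $N_j$.
We choose $N_j$ so large that
\begin{equation}\label{e:Nj}
A_jB_jN_j^{-1/(jr)}\le\frac1j.
\end{equation}

Put $f_j=\beta_j\cdot(1-\theta\circ\tilde u_j)$ on the set $\{x\setsep q_j(x)<1+\ve_j/10\}$.
This set lies in $U(0,2)$ and contains $K_t$ for some $t>0$ depending on $j$.
If $x$ belongs to it and $1-q_{j-1}(x)\le\ve_j/2$, then
\[
\ve_j\norm x^2w_j(x)=q_j(x)-q_{j-1}(x)<\tfrac35\ve_j.
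\]
By \eqref{e:layer} we get $w_j(x)<\frac34$, that is, $\tilde u_j(x)\notin[\frac14,\frac34]$.
So, as in Lemma~\ref{l:ridge}, near each point $f_j$ coincides with $0$ or with $\beta_j$.
Consequently $f_j\in\Cb(K_t)$ and $\norm{f_j}_{m,K_t}\le A_j$ for $m\le j$.

Let $y\in\supp\mu_i^{N_j}$, where $i\in\{0,1\}$, and put $x=\ga_j(y)$.
Then $\tilde u_j(x)=u_{N_j}(\Phi(y))=i$, and so $w_j(x)=0$ and $q_j(x)=q_{j-1}(x)=1-\ve_j/4$.
Hence $f_j(x)=i$.
Also $\norm x<1$, and thus $q(x)\le1-\ve_j/4+\ve_j/9<1$.
So the image $\nu_j$ of $\mu_1^{N_j}-\mu_0^{N_j}$ under $\ga_j$ has finite support in $K$, and $\nu_j(f_j)=1$.

Finally, let $V$ be an open ball containing some $x_0\in\partial K$ and let $m,l\in\N$.
Along a subsequence, $a_j\to x_0/\norm{x_0}$.
Since $q_j\to q$ uniformly on bounded sets, $\ga_j\to x_0$ uniformly along this subsequence.
So there are arbitrarily large $j\ge\max\{m,l\}$ with $\ga_j(\ell_2)\subset V$.
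For these $j$ we obtain from \eqref{e:parity}, \eqref{e:Nj}, and Fact~\ref{f:calculus}(a) that
\[
\abs{\nu_j(g)}\le B_jN_j^{-1/(jr)}\norm g_{r+1/j,V}\le\frac2{jA_j}\norm g_{r+1/l,V}\quad\text{for all $g\in\Lip^{r+1/l}(V)$.}
\]
The pair $(f_j/A_j,\,jA_j\nu_j/2)$ shows that $e_{m,r+1/l}(K,V)\ge j/2$.
Therefore $e_{m,r+1/l}(K,V)=+\infty$, and Lemma~\ref{l:baire} applies.
\end{proof}

\begin{corollary}\label{c:threshold}
Let $r\ge1$ and $s>0$.
The following statements are equivalent:
\begin{itemize}
\item[(i)] $s\le\max\{r,2\}$.
\item[(ii)] For every convex body $K\subset\ell_2$ of class $\Lip^r$ and every Banach space $Y$ there is a bounded linear extension operator $\Lip^s(K;Y)\to\Lip^s(\ell_2;Y)$.
\item[(iii)] For every convex body $K\subset\ell_2$ of class $\Lip^r$, every $f\in\Cb(K)$ has a $\Lip^s$ extension at some point of $\partial K$.
\end{itemize}
\end{corollary}
\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{t:positive} and (ii)$\Rightarrow$(iii) is obvious.
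For (iii)$\Rightarrow$(i) use Theorem~\ref{t:smooth} with $\max\{r,2\}$ in place of~$r$.
\end{proof}

\begin{corollary}
For each integer $k\ge2$ there are an equivalent $C^k$-smooth norm on $\ell_2$ and a function with bounded derivatives of all orders on its open unit ball
that has a $C^k$-smooth extension to $\ell_2$, but no $C^{k+1}$-smooth extension to a neighbourhood of any point of the unit sphere of this norm.
\end{corollary}
\begin{proof}
Apply Theorems~\ref{t:smooth} and~\ref{t:positive} with $r=k+\frac12$.
\end{proof}

Our results do not cover the class $C^2$, which is not on the Hölder scale, nor spaces such as $\ell_1$ that are not sufficiently euclidean.

\begin{problem}
Let $K$ be a convex body in $X$ and $f\in\Cb(K)$.
Does $f$ always have a $C^2$-smooth extension if $X=\ell_2$?
Does it always have a $C^\infty$-smooth extension near each boundary point if $X=\ell_1$?
\end{problem}

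\begin{thebibliography}{JKZ}
\bibitem[FT]{FT}
Tadeusz Figiel and Nicole Tomczak-Jaegermann,
\emph{Projections onto Hilbertian subspaces of Banach spaces},
Israel J. Math.~\textbf{33} (1979), 155--171.

\bibitem[G]{G}
Helge Glöckner,
\emph{Smoothing operators for vector-valued functions and extension operators},
arXiv:2006.00254.

\bibitem[Ha]{Ha}
Maximilian Hanusch,
\emph{A $\mathcal C^k$-Seeley-extension-theorem for Bastiani's differential calculus},
Canad. J. Math.~\textbf{75} (2023); arXiv:2002.05125.

\bibitem[He]{He}
Magnus R. Hestenes,
\emph{Extension of the range of a differentiable function},
Duke Math. J.~\textbf{8} (1941), 183--192.

\bibitem[J]{J}
Michal Johanis,
\emph{On Whitney-type extension theorems for $C^{1,+}$, $C^2$, $C^{2,+}$, and $C^3$-smooth mappings between Banach spaces},
arXiv preprint, July 2025.

\bibitem[JKZ]{JKZ}
Michal Johanis, Václav Kryštof, and Luděk Zajíček,
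\emph{On Whitney-type extension theorems on Banach spaces for $C^{1,\omega}$, $C^{1,+}$, $C^{1,+}_{\mathrm{loc}}$, and $C^{1,+}_{\mathrm B}$-smooth functions},
J.~Math. Anal. Appl.~\textbf{532} (2024), 127976.

\bibitem[JZ]{JZ}
Michal Johanis and Luděk Zajíček,
\emph{On $C^1$ Whitney extension theorem in Banach spaces},
J.~Funct. Anal.~\textbf{289} (2025), 111061.

\bibitem[L]{L}
Jarl Waldemar Lindeberg,
\emph{Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung},
Math. Z.~\textbf{15} (1922), 211--225.

\bibitem[NS]{NS}
A.~S. Nemirovskii and S.~M. Semenov,
\emph{On polynomial approximation of functions on Hilbert space},
Math. USSR-Sb.~\textbf{21} (1973), 255--277.

\bibitem[P]{P}
Gilles Pisier,
\emph{Holomorphic semi-groups and the geometry of Banach spaces},
Ann. of Math.~(2)~\textbf{115} (1982), 375--392.

\bibitem[R]{R}
Victoria Rayskin,
\emph{Whitney's and Seeley's type of extensions for maps defined on some Banach spaces},
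arXiv:1910.14248.

\bibitem[Sc]{Sc}
Isaac J. Schoenberg,
\emph{Metric spaces and positive definite functions},
Trans. Amer. Math. Soc.~\textbf{44} (1938), 522--536.

\bibitem[Se]{Se}
Robert T. Seeley,
\emph{Extension of $C^\infty$ functions defined in a half space},
Proc. Amer. Math. Soc.~\textbf{15} (1964), 625--626.

\bibitem[St]{St}
Elias M. Stein,
\emph{Singular integrals and differentiability properties of functions},
Princeton University Press, Princeton, 1970.

\bibitem[We]{We}
John Campbell Wells,
\emph{Differentiable functions on Banach spaces with Lipschitz derivatives},
J.~Differential Geometry~\textbf{8} (1973), 135--152.

\bibitem[Wh1]{Wh1}
Hassler Whitney,
\emph{Analytic extensions of differentiable functions defined in closed sets},
Trans. Amer. Math. Soc.~\textbf{36} (1934), 63--89.

\bibitem[Wh2]{Wh2}
Hassler Whitney,
\emph{Functions differentiable on the boundaries of regions},
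Ann. of Math.~(2)~\textbf{35} (1934), 482--485.
\end{thebibliography}
\end{document}
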